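\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand*{\be}{\begin{equation}}
\newcommand*{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{frontmatter}

\title{Classification of Travelling Waves in the Ablowitz-Ladik Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bounded travelling waves of nonzero velocity in the focusing Ablowitz-Ladik equation, and all such waves of modulus less than one in the defocusing equation. No periodicity, decay or smallness is assumed. Each wave is generated by a polynomial matrix of some degree $g$, and the matrices that occur are selected by $g$ explicit nonlinear dispersion relations. The swinging waves of Barashenkov and Smuts have $g\le 2$; we show that every $g$ occurs. In the defocusing case we find the exact maximum of $g$ at each velocity and prove that a wave carries at most two dark solitons. The localised waves of the focusing equation are precisely the multisolitons whose eigenvalues solve the linear dispersion relation.
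\end{abstract}

\end{frontmatter}

\section{Introduction}

The Ablowitz-Ladik equation \cite{AL,APT},
\be
i\dot U_n+(1+\sigma|U_n|^2)(U_{n+1}+U_{n-1})=0,
\label{AL}
\ee
is an integrable lattice version of the focusing ($\sigma=1$) or defocusing ($\sigma=-1$) nonlinear Schr\"odinger equation. Its travelling waves are the solutions
\be
U_n(t)=f(n-Vt)\,e^{i\Omega t},\qquad V\neq0,
\label{TW}
\ee
with real $V$ and $\Omega$. The profile obeys the advance-delay equation
\be
-iVf'(\xi)-\Omega f(\xi)+\big(1+\sigma|f(\xi)|^2\big)\big[f(\xi+1)+f(\xi-1)\big]=0,
\label{AD}
\ee
whose phase space is infinite-dimensional. Our aim is to find all bounded solutions of \eqref{AD}, subject in the defocusing case to the usual restriction $|f|<1$.

Barashenkov and Smuts \cite{BS} recently constructed a family of ``swinging'' waves, expressed through Jacobi functions and an elliptic integral of the third kind. It contains the cnoidal waves with linear phase, the bright soliton, and dark solitons on a plane wave. The dark solitons have since been obtained by Hirota's method, along with breathers \cite{CoPr}. These constructions start from an Ansatz and leave open what other solutions \eqref{AD} may have. The centre manifold analysis of Ref \cite{PR} is confined to small amplitudes near the zero-dispersion point. Finite-gap solutions of \eqref{AL} are known in every genus \cite{MEKL,GHMT}, but in general they are not of the form \eqref{TW}.

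The closest general results concern the Toda lattice. Remling \cite{Remling} proved that its bounded orbits which are periodic up to a lattice shift are of finite-gap type, by observing that the Weyl functions are fixed by a transfer matrix. Deift, Kriecherbauer and Venakides \cite{DKV} built time-periodic multiphase Toda waves by opening small resonant gaps. We use both ideas. Remling's theorem, however, gives a necessary condition only, and it relies on a self-adjointness that the focusing Ablowitz-Ladik problem lacks.

In the present work we obtain a necessary and sufficient condition, for both signs of $\sigma$. Every travelling wave is generated by a polynomial matrix of some degree $g$, which we call the order of the wave. The matrices that occur are singled out by $g$ integral conditions on the linear dispersion function
\be
D(q)=2\cos q+Vq-\Omega .
\label{D}
\ee
(The roots of $D$ give the solutions $e^{iq\xi}$ of the linearisation of \eqref{AD}.) Swinging waves have order at most two, whereas any $g$ simple real roots of $D$ give rise to a $2g$-parameter family of waves of order $g$. In the defocusing lattice, the largest order of a wave of any amplitude with velocity $V$ is exactly
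\be
g_{\max}(V)=1+2\left\lceil\frac{\tan\vartheta-\vartheta}{\pi}\right\rceil,
\qquad \vartheta=\arccos\frac{|V|}{2},\qquad 0<|V|<2,
\label{gmax}
\ee
and only plane waves travel with $|V|\ge2$.

Section \ref{FO} introduces the solutions of finite order. The classification is derived in section \ref{Trav} and stated at its end. Section \ref{Multi} constructs waves of every order and proves \eqref{gmax}. Solitons are treated in section \ref{Sol}, and section \ref{Concl} contains closing remarks. Three technical proofs are placed in the appendices.

\section{Solutions of finite order}
\label{FO}

This section adapts the polynomial formalism of finite-gap theory \cite{MEKL,GHMT}. We supply proofs because singular spectral curves have to be included.

\subsection{Lax pair}

We call a solution of \eqref{AL} \emph{regular} if it is bounded and $1+\sigma|U_n|^2>0$ for all $n$ and $t$. We write
\[
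d_n=\sqrt{1+\sigma|U_n|^2},\qquad J_n=\im (U_n\bar U_{n-1}).
\]
The spectral parameter is $k\in\mathbb C$, with $\lambda=e^{ik/2}$ and $z=e^{ik}$. For a function of $k$ we let $F^*(k)=\overline{F(\bar k)}$, and call $F$ \emph{real} if $F^*=F$. The symbol $O(z)$ denotes a function of $z$ that is holomorphic and vanishes at $z=0$, that is, as $\im k\to+\infty$.

Equation \eqref{AL} is the compatibility condition $\dot L_n=M_{n+1}L_n-L_nM_n$ of the system $\Psi_{n+1}=L_n\Psi_n$, $\dot\Psi_n=M_n\Psi_n$. In the normalisation of Ref \cite{ChPe},
\[
L_n=\frac1{d_n}\begin{pmatrix}\lambda&U_n\\-\sigma\bar U_n&\lambda^{-1}\end{pmatrix},\qquad
M_n=i\begin{pmatrix}A_n&\lambda U_n-\lambda^{-1}U_{n-1}\\
\sigma(\lambda^{-1}\bar U_n-\lambda\bar U_{n-1})&-A_n\end{pmatrix},
\]
where $A_n=\cos k+\sigma\re(U_n\bar U_{n-1})$. Both belong to the real algebra $\mathcal A$ of matrices
\[
\begin{pmatrix}\alpha_1&\alpha_2\\-\sigma\alpha_2^*&\alpha_1^*\end{pmatrix}.
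\]
The fundamental matrix $\Phi_n(t)$, with $\Phi_0(0)=1$, therefore lies in $\mathcal A$. It is entire and $4\pi$-periodic in $k$, and $\det\Phi_n=1$.

For a regular solution the Lax pair can be diagonalised near $z=0$ (\ref{AppA}). The recurrences
\be
x_{n+1}=\frac{U_n+zx_n}{1-\sigma z\bar U_nx_n},\qquad
y_n=\frac{\sigma\bar U_n+zy_{n+1}}{1-zU_ny_{n+1}}
\label{xy}
\ee
have solutions $x_n=U_{n-1}+O(z)$ and $y_n=\sigma\bar U_n+O(z)$. The substitution
\[
\Psi_n=H_n\phi_n,\qquad H_n=\begin{pmatrix}1&\lambda x_n\\ \lambda y_n&1\end{pmatrix}
\]
gives $\phi_{n+1}=\Lambda_n\phi_n$ and $\dot\phi_n=K_n\phi_n$, with the \emph{diagonal} matrices
\be
\Lambda_n=(\lambda d_n)^{\sigma_3}\big(1+O(z)\big),\qquad
K_n=(i\cos k-\sigma J_n)\sigma_3+O(z).
\label{diag}
\ee
Here $\sigma_3=\diag(1,-1)$. Consequently the matrix
\be
\Pi_n(t)=H_n\sigma_3H_n^{-1}=\frac1{1-zx_ny_n}
\begin{pmatrix}1+zx_ny_n&-2\lambda x_n\\2\lambda y_n&-1-zx_ny_n\end{pmatrix}
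\label{Pi}
\ee
satisfies $\Pi_n(t)=\Phi_n(t)\Pi_0(0)\Phi_n(t)^{-1}$.

\subsection{Order and spectral polynomial}
\label{Order}

Let $\mathcal P_g$ be the span of $\lambda^{-g},\lambda^{2-g},\dots,\lambda^{g}$, with $\mathcal P_{-1}=\{0\}$. Let $\mathcal W_g$ be the set of matrices
\be
W=\begin{pmatrix}F&B\\ \sigma B^*&-F\end{pmatrix},\qquad
\begin{aligned}
F&=F^*=a\lambda^g+\dots+\bar a\lambda^{-g}\in\mathcal P_g,\quad a\ne0,\\
B&=b_+\lambda^{g-1}+\dots+b_-\lambda^{1-g}\in\mathcal P_{g-1}.
\end{aligned}
\label{W}
\ee
A regular solution has \emph{finite order} if $Y\Pi_0(0)\in\mathcal W_g$ for some $g$ and some scalar function $Y(k)$. The least such $g$ is its \emph{order}. By \eqref{Pi}, $Y=\bar a\lambda^{-g}(1+O(z))$.

Denote $W=Y\Pi_0(0)$. The matrices
\be
W_n(t)=\Phi_n(t)W\Phi_n(t)^{-1}=Y\,\Pi_n(t)
\label{Wn}
\ee
are entire, and $iW_n\in\mathcal A$. Equation \eqref{Pi} bounds their poles at $z=0$, and the symmetry does the same at $z=\infty$. Hence $W_n(t)\in\mathcal W_g$, with the same $a$ for all $n$ and $t$. The leading terms in \eqref{Wn} give
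\be
U_n=\frac{b_+}{2a},\qquad U_{n-1}=-\frac{b_-}{2\bar a},
\label{Ub}
\ee
where $b_\pm$ are the coefficients of $W_n(t)$. Thus order zero means $U=0$, and order one means a plane wave. The zero solution is disregarded from now on.

The degree $g$ is minimal exactly when $W$ has no zeros, that is, $W(k)\ne0$ for all $k$. Indeed, a zero $k_0$ can be removed by dividing by $\sin\frac{k-k_0}2$ if it is real, and by $\sin\frac{k-k_0}2\sin\frac{k-\bar k_0}2$ otherwise. If $W$ has no zeros, any scalar multiple of it in $\mathcal W_{g'}$ is $W$ times a real entire function, which must belong to $\mathcal P_{g'-g}$. The minimal matrix is therefore unique up to a real constant factor. We call
\[
R=-\det W=F^2+\sigma BB^*=Y^2
\]
its \emph{spectral polynomial}. When $R$ has simple zeros, the curve $w^2=z^gR$ has genus $g-1$.

Finite order can be tested at one instant. Suppose that matrices $W_n\in\mathcal W_g$ satisfy
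\be
W_{n+1}L_n=L_nW_n\qquad(n\in\mathbb Z)
\label{WL}
\ee
at $t=0$. Then $X_n=H_n^{-1}W_nH_n$ obeys $X_{n+1}=\Lambda_nX_n\Lambda_n^{-1}$. Each step multiplies the off-diagonal entries by $(zd_n^2)^{\pm1}(1+O(z))$, while their poles at $\lambda=0$ have order at most $g$ for every $n$. So these entries vanish, and $W_n=Y\Pi_n$.

This test places the waves of Ref \cite{BS}. At $t=0$ each of them is $e^{i\alpha n}u_n$, where $u_ne^{2i\omega t}$ solves \eqref{AL}. For the latter solution $\dot L_n=i\omega[\sigma_3,L_n]$, so that $-iM_n-\omega\sigma_3\in\mathcal W_2$ satisfies \eqref{WL}. The factor $e^{i\alpha n}$ amounts to the shift $k\to k-\alpha$ and the gauge transformation $e^{i\alpha(2n-1)\sigma_3/4}$. Hence swinging waves have order at most two.

\subsection{Admissible matrices}
\label{Adm}

For $\sigma=-1$, the components of $\{R<0\}$ on the real axis will be called \emph{gaps}, and those of $\{R\ge0\}$ \emph{bands}. A band may be a single point. We call $W\in\mathcal W_g$ \emph{admissible} if it has no zeros and, in the defocusing case, has two further properties:
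\begin{enumerate}
\item[(i)] there are $g$ bands per period $2\pi$, and the sign of $F$ alternates from band to band;
\item[(ii)] $R>0$ somewhere on the real axis.
\end{enumerate}
\ref{AppB} shows that the minimal matrix of a defocusing solution always has property (i). \ref{AppC} shows that each admissible $W$ is the minimal matrix of exactly one regular solution, whose initial values are found by iterating \eqref{Ub} and \eqref{WL}.

Up to a positive factor, the spectral polynomial of an admissible matrix is
\be
R=\prod_{j=1}^g\Big(\sin^2\frac{k-c_j}2+\sigma s_j\Big),\qquad c_j\in\mathbb R,\quad s_j>0.
\label{R}
\ee
For $\sigma=1$ this holds because $R>0$ on the real axis, so that the zeros come in conjugate pairs. For $\sigma=-1$ the ends of the $g$ gaps account for all $2g$ zeros. The $j$-th factor is then negative exactly on the $j$-th gap and its translates, and point bands are double zeros.

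Conversely, take any polynomial \eqref{R}; for $\sigma=-1$ assume (ii) and that no two factors are negative at the same point. Put
\[
F^\circ=\prod_{j=1}^g\sin\frac{k-c_j}2 .
\]
For $F=F^\circ$, the polynomial $\sigma(R-F^2)$ lies in $\mathcal P_{2g-2}$ and is strictly positive on the real axis. By the Fej\'er-Riesz theorem it equals $BB^*$ with $B\in\mathcal P_{g-1}$. The resulting $W$ has no zeros, since $R\neq0$ at the zeros of $F$, and for $\sigma=-1$ each gap contains one simple zero of $F$. So $W$ is admissible. This remains true under small changes of the $g-1$ real parameters in the inner coefficients of $F$, and the phase of $B$ is free. Each such $R$ thus belongs to a $g$-parameter family of solutions of order $g$.

\section{Travelling waves}
\label{Trav}

\subsection{Transport matrix}
\label{Transp}

Let $T=1/V$ and $\Theta=e^{-i\Omega T\sigma_3/2}$. With any regular solution $U$ we associate another one,
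\[
\tilde U_n(t)=e^{-i\Omega T}U_{n+1}(t+T).
\]
Its diagonalising matrix is $\tilde H_n(t)=\Theta H_{n+1}(t+T)\Theta^{-1}$. The solution $U$ has the form \eqref{TW} if and only if $\tilde U=U$.

The transport matrix
\[
\mathcal T_n(t)=\Theta\,\Phi_{n+1}(t+T)\,\Phi_n(t)^{-1}
\]
is entire and $4\pi$-periodic, lies in $\mathcal A$, and has unit determinant. Solving the diagonal system \eqref{diag} gives
\be
\mathcal T_n(t)=\tilde H_n\,e^{(ip_0+\beta)\sigma_3+O(z)}\,H_n^{-1},\qquad p_0(k)=\frac{D(k)}{2V}.
\label{T}
\ee
Here the term $O(z)$ is diagonal, and $\beta=\ln d_n(t+T)-\sigma\int_t^{t+T}J_n\,dt'$ is a real number. Note that
\be
p_0(k+2\pi)=p_0(k)+\pi .
\label{shift}
\ee

\subsection{Pell equation}
\label{PellS}

Suppose that $U$ is a travelling wave. We extract a polynomial matrix from $\mathcal T$, in the spirit of Refs \cite{Hitchin,Remling}. Since $\tilde H=H$ and $\det\mathcal T=1$, equation \eqref{T} at $n=t=0$ becomes
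\[
\mathcal T=\cos p+i\sin p\;\Pi,
\]
where
\be
p=p_0+h,\qquad h=h_0+O(z),\qquad \re h_0=0.
\label{p}
\ee
The function $C=\cos p=\frac12\operatorname{tr}\mathcal T$ is real and entire. The matrix $Z=\sin p\;\Pi$ is entire too, with $Z_{11}=Z_{11}^*\not\equiv0$ and $Z_{21}=\sigma Z_{12}^*$.

The essential singularities of $Z$ cancel in the meromorphic function $m=Z_{12}/Z_{11}$. Indeed, by \eqref{Pi},
\[
\frac m\lambda=-\frac{2x_0}{1+zx_0y_0},\qquad \frac{m^*}\lambda=\frac{2\sigma y_0}{1+zx_0y_0}.
\]
The first formula shows that $m/\lambda$ is a meromorphic function of $z\in\mathbb C$, regular at $z=0$. The second shows that $\lambda m$ is regular at $z=\infty$. Hence $m/\lambda$ is rational and vanishes at infinity.

List the poles $k_1,\dots,k_g$ of $m$ and $m^*$ in the strip $0\le\re k<2\pi$, repeating each according to the larger of its two multiplicities. Put $F=\prod_j\sin\frac{k-k_j}2$ and $B=Fm$. These define a matrix $W\in\mathcal W_g$ without zeros, and $Z=SW$ with $S=Z_{11}/F$. Since $W$ has no zeros, the real function $S$ is entire. Finally, $W=Y\Pi$ with $Y=\sin p/S$.

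Thus every regular travelling wave has finite order, and its spectral polynomial $R=Y^2$ has the following property.
\begin{quote}
(P) For some function $p$ of the form \eqref{p}, $C=\cos p$ and $S=\sin p/Y$ extend to real entire functions of $k$.
\end{quote}
These functions solve the Pell equation $C^2+RS^2=1$. Since $C(k+2\pi)=-C(k)$, the function $C$ has a real zero, and $R>0$ there. So $W$ is admissible.

Conversely, let a solution of finite order have property (P). Fix any $n$ and $t$ and form
\[
\mathcal E=C+iSW_n(t)=H_ne^{ip\sigma_3}H_n^{-1}.
\]
This matrix is entire and $4\pi$-periodic, lies in $\mathcal A$, and has unit determinant. The same is then true of
\[
G=\mathcal T_n(t)\,\mathcal E^{-1}=\tilde H_n\,e^{\beta'\sigma_3+O(z)}H_n^{-1},\qquad \beta'=\beta-ih_0\in\mathbb R .
\]
The matrix $G$ tends to $e^{\beta'\sigma_3}$ as $\im k\to+\infty$, and by symmetry it is bounded as $\im k\to-\infty$. By Liouville's theorem, $G=e^{\beta'\sigma_3}$. The relation $G_{22}=G_{11}^*$ forces $\beta'=0$, and so
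\be
\mathcal T_n(t)=C+iSW_n(t).
\label{TC}
\ee
Both $H_n$ and $\tilde H_n$ have unit diagonals, so $G=1$ also gives $\tilde H_n=H_n$. Hence $\tilde U=U$, and the solution is a travelling wave.

\subsection{Nonlinear dispersion relations}
\label{Disp}

We now turn (P) into $g$ equations on $R$. A \emph{fundamental contour} $\Gamma$ is a finite union of positively oriented smooth loops with two properties. First, each loop is symmetric about the real axis, crosses it where $R>0$, and encloses an even number of zeros of $R$. Second, the closed regions bounded by the loops and their $2\pi$-translates are disjoint, and their interiors contain all zeros of $R$. Moving one loop by $2\pi$ gives another fundamental contour; the choice matters because $D$ is not periodic.

Outside these regions $Y$ is single-valued and real, while $F/Y$ is $2\pi$-periodic and tends to $1$ at $\pm i\infty$. Let $\mathcal P_g^0$ consist of those $\varphi\in\mathcal P_g$ for which $\varphi/Y$ has opposite limits at $\pm i\infty$. This space has dimension $g$. We shall show that (P) holds if and only if, for some fundamental contour,
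\be
\oint_\Gamma \frac{D(q)\,\varphi(q)}{Y(q)}\,dq=0\qquad\text{for all }\varphi\in\mathcal P_g^0 .
\label{NDR}
\ee

Assume (P), and cut the $k$-plane as follows. For $\sigma=1$, join each distinct zero of $R$ in the upper half-plane to its conjugate by a symmetric arc, so that the arcs are disjoint and form a $2\pi$-periodic family. For $\sigma=-1$, the cuts are the components of the closure of the union of the gaps. Off the cuts $Y$ is single-valued and real, and $\eta=e^{ip}=C+iSY$ satisfies $\eta\eta^*=1$.

It follows that $p'=-i\eta'/\eta$ is a real function. Its integral along a symmetric loop around a cut is therefore imaginary. The integral also lies in $2\pi\mathbb Z$, so it vanishes, and $p$ is single-valued off the cuts. Since $|\eta|=1$ on the uncut part of the real axis, $p^*=p$. Hence the periodic function $h=p-p_0$ has the opposite limits $h_0$ and $\bar h_0=-h_0$ at $\pm i\infty$.

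At an endpoint of a cut $\eta=\pm1$, so $p$ tends to a multiple of $\pi$. Using \eqref{shift}, we select the translate of each cut for which this limit is zero. The two boundary values of $Y$ on the cut are either equal throughout or opposite throughout. The same is true of $p$ modulo $2\pi$, and it is true exactly by continuity at the endpoint. Thus $p/Y$ has no jump.

Moreover, $p=0$ at all zeros of $R$ on a selected cut. For $\sigma=1$ this follows from $p^*=p$. For $\sigma=-1$ it holds because $\eta$ is real on the cut, which makes $\re p$ constant. As $\sin p=SY$, the ratio $p/Y$ is bounded near these zeros. It is therefore holomorphic in a neighbourhood of the cut.

Let $\Gamma$ closely surround the selected cuts. Then $\oint_\Gamma p\varphi\,dq/Y=0$. Cauchy's theorem on the cylinder $\mathbb C/2\pi\mathbb Z$ gives
\[
\oint_\Gamma\frac{h\varphi}{Y}\,dq
=2\pi\left[\frac{h\varphi}{Y}(-i\infty)-\frac{h\varphi}{Y}(+i\infty)\right]=0
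\qquad(\varphi\in\mathcal P_g^0).
\]
Subtracting the two integrals yields \eqref{NDR}.

Now assume \eqref{NDR}. Deform $\Gamma$ slightly to avoid the zeros of $F$, and define
\[
I(k)=\frac1{4\pi i}\oint_\Gamma\frac{p_0(q)F(q)}{Y(q)}\cot\frac{q-k}2\,dq .
\]
This function is real and periodic, with opposite limits at $\pm i\infty$; the limits are therefore imaginary. If $F$ has a zero of multiplicity $l$ at $k_0$, the functions $F(q)\,\partial_k^j\cot\frac{q-k}2\big|_{k=k_0}$ with $j<l$ belong to $\mathcal P_g^0$. By \eqref{NDR}, $I/F$ has no poles on either side of $\Gamma$.

In the exterior region put $h=YI/F$ and $p=p_0+h$, so that \eqref{p} holds. The interior boundary value of $I$ on $\Gamma$ exceeds the exterior one by $p_0F/Y$. Hence $p/Y$ continues holomorphically inside $\Gamma$, where it equals $I/F$. The functions $\cos p$ and $\sin p/Y$ are entire functions of $p/Y$ and $R$, so they continue as well. By \eqref{shift} they also continue inside the translates of $\Gamma$. This proves (P).

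\subsection{General travelling wave}
\label{Main}

Together with section \ref{Adm}, the preceding arguments establish our main result.

\medskip
\emph{Let $\sigma=\pm1$, $V\ne0$ and $\Omega\in\mathbb R$. The nonzero regular travelling waves \eqref{TW} are in one-to-one correspondence with the admissible matrices $W\in\mathcal W_g$, $g\ge1$, taken up to a real factor, whose spectral polynomial satisfies \eqref{NDR} for some fundamental contour.}
\medskip

The profile is recovered from the finite system of ordinary differential equations $\dot W=[M_0,W]$, in which $U_0$ and $U_{-1}$ are given by \eqref{Ub}:
\[
f(\xi)=\frac{e^{i\Omega\xi/V}}{2a}\;b_+\Big|_{t=-\xi/V}.
\]

When the $c_j$ in \eqref{R} are distinct modulo $2\pi$, as they always are for $\sigma=-1$, the functions $F^\circ\cot\frac{q-c_j}2$ form a basis of $\mathcal P_g^0$. The relations \eqref{NDR} then read $D_1=\dots=D_g=0$, where
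\be
D_j=\frac1{4\pi i}\oint_\Gamma D(q)\cot\frac{q-c_j}2\,
\prod_{l=1}^g\left(1+\frac{\sigma s_l}{\sin^2\frac{q-c_l}2}\right)^{-1/2}dq .
\label{Dj}
\ee
For $g=1$ the substitution $w=\sin\frac{q-c_1}2$ gives $D_1=2(1+\sigma s_1)\cos c_1+Vc_1-\Omega$. Its vanishing is the dispersion relation of the plane wave $f=\sqrt{s_1}\,e^{ic_1\xi}$.

\section{Multiphase waves}
\label{Multi}

\subsection{Waves of every order}
\label{Exist}

Let $q_1,\dots,q_g$ be distinct simple real roots of $D$. They are distinct modulo $2\pi$, because $D(q+2\pi)=D(q)+2\pi V$. Let $\Gamma$ consist of small fixed circles centred at these roots. The functions \eqref{Dj} are real-valued and analytic in $(c,s)$ near $c=(q_1,\dots,q_g)$, $s=0$. At $s=0$ they reduce to $D_j=D(c_j)$, so their Jacobian in $c$ is the invertible matrix $\diag(D'(q_j))$.

The implicit function theorem gives a solution $c_j=c_j(s)$ for all small $s_1,\dots,s_g>0$. The corresponding polynomials \eqref{R} have simple zeros, and section \ref{Adm} supplies a $g$-parameter family of solutions for each. We arrive at the following conclusion.

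\medskip
\emph{For either sign of $\sigma$, any $g$ simple real roots of $D$ give rise to a family of travelling waves of order $g$ that share the values of $V$ and $\Omega$ and depend on $2g$ real parameters.}
\medskip

To count the available roots, note that $p_0'=\frac12\big(1-\frac2V\sin k\big)$. For $|V|<2$, the function $p_0$ falls by $\pi\delta$ on one interval of each period and rises by $\pi(\delta+1)$ on the other, where
\be
\delta=\frac1\pi\int_0^{2\pi}\max(-p_0',0)\,dk=\frac{\tan\vartheta-\vartheta}{\pi}
\label{delta}
\ee
and $\vartheta$ is as in \eqref{gmax}. Changing $\Omega$ adds an arbitrary constant to $p_0$. We can choose it so that $p_0$ crosses $\lceil\delta\rceil$ multiples of $\pi$ on the way down and $\lceil\delta\rceil+1$ on the way up, all transversally. By \eqref{shift}, one translate of each crossing point is a root of $D$.

Hence every order from $1$ to $g_{\max}(V)=1+2\lceil\delta\rceil$ occurs at velocity $V$. Since $g_{\max}\ge3$, waves outside the swinging family exist at every velocity with $0<|V|<2$. Since $g_{\max}\to\infty$ as $V\to0$, all orders occur.

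\subsection{Largest order in the defocusing lattice}
\label{Bound}

Let $\sigma=-1$ and consider any regular travelling wave of order $g$. We study the boundary values of $p$ from the upper half-plane. Critical points of the quasimomentum and harmonic measures of bands are classical tools for spatially periodic problems \cite{MO,Simon}. There the quasimomentum is monotonic along the bands, whereas our $p$ need not be.

By section \ref{Disp}, $p$ is real on the bands and lies in $\pi\mathbb Z$ at their ends, while $\re p$ is constant on each cut. Let $\pi\nu_j$ be the increment of $p$ along the $j$-th band. Then
\be
\nu_j\in\mathbb Z,\qquad \nu_1+\dots+\nu_g=1 .
\label{nu}
\ee

We first show that at most two of the $\nu_j$ vanish. The function
\[
Q=Yp'=R\,(CS'-SC')+\tfrac12R'CS
\]
is real and entire, and $\lambda^{g+2}Q$ is holomorphic and nonzero at $z=0$. So $Q\in\mathcal P_{g+2}$, and $Q$ has $g+2$ zeros per period. Each of the $g$ gaps contains one by Rolle's theorem, as $\im p$ vanishes at both its ends. A band of positive length with $\nu_j=0$ contains one for the same reason. At a point band $R=R'=0$, and again $Q=0$. This leaves room for at most two bands with $\nu_j=0$.

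Next we compute the $\nu_j$. Regard the bands of positive length as arcs of the circle $|z|=1$. Let $\chi_j$ be continuous on the Riemann sphere, harmonic off these arcs, equal to $1$ on the $j$-th arc and to $0$ on the others. The $\chi_j$ are nonnegative and sum to $1$. They are symmetric under reflection in the circle, so their normal derivatives vanish on the cuts. The harmonic conjugate $\hat\chi_j$ in the unit disc is therefore constant on each cut.

Both $h$ and $\chi_j+i\hat\chi_j$ are holomorphic in the disc. They continue across the circle, except at an end $e$ of an arc, where they are holomorphic in $\sqrt{k-e}$. So $\oint(\chi_j+i\hat\chi_j)\,dh=0$ along the circle, and the real part gives
\[
\oint\chi_j\,d\re h=\oint\hat\chi_j\,d\im h=0 .
\]
The last integral vanishes because $\im h=\im p$ is zero on the arcs, ends included, and $\hat\chi_j$ is constant on each cut. On the other hand, $\oint\chi_j\,d\re p=\pi\nu_j$. Hence
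\be
\nu_j=\frac1{2\pi}\int_0^{2\pi}\chi_j(e^{ik})\Big(1-\frac2V\sin k\Big)dk .
\label{quant}
\ee

Let $|V|<2$, and let $\nu_-$ be the sum of $|\nu_j|$ over the negative $\nu_j$. By \eqref{quant}, $\pi\nu_-=-\int_0^{2\pi}\chi\,p_0'\,dk$ for a continuous function $\chi$ with $0\le\chi\le1$. Such a function cannot be the indicator of the interval where $p_0'<0$. Comparison with \eqref{delta} thus gives $\nu_-<\delta$, that is, $\nu_-\le\lceil\delta\rceil-1$. Using \eqref{nu}, we obtain
\[
g\le2+\sum_j|\nu_j|=3+2\nu_-\le1+2\lceil\delta\rceil .
\]

Let $|V|\ge2$. Now \eqref{quant} is positive, so by \eqref{nu} there is exactly one band of positive length, and one cut. On the cut, the derivative of $\im h$ along the normal into the disc equals $\partial_k\re h=-p_0'\le0$; in particular $\im h$ is not constant. A point band would be a zero of $\im h$ inside the cut. The minimum of $\im h$ over the closed disc would then be attained inside the cut, and Hopf's lemma would make the inward derivative positive there. So there are no point bands, and $g=1$.

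With the waves of section \ref{Exist}, this settles the question of the largest order.

\medskip
\emph{In the defocusing lattice, regular travelling waves of order $g$ and velocity $V$, $0<|V|<2$, exist if and only if $g\le g_{\max}(V)$. Every regular travelling wave with $|V|\ge2$ is a plane wave.}
\medskip

For example, $g_{\max}=3$ for $V_1\le|V|<2$, where $V_1=2|\cos x|\approx0.4345$ and $x$ is the first positive root of $\tan x=x$. For slow waves, $g_{\max}\sim4/(\pi|V|)$.

\section{Solitons}
\label{Sol}

\subsection{Bright solitons}

Let a regular travelling wave satisfy $f(\xi)\to0$ as $|\xi|\to\infty$, with no assumption on the rate. By \eqref{xy}, $x_n$ and $y_n$ tend to zero, so that $W_n\to Y\sigma_3$ as $|n|\to\infty$. Hence $Y$ is itself a real element of $\mathcal P_g$, and $R=Y^2\ge0$ on the real axis. For $\sigma=-1$ this leaves no gaps, so there is no such wave. For $\sigma=1$, the polynomial $Y$ has no real zeros because $R>0$ there.

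As $|n|\to\infty$ we also have $\mathcal T_n\to e^{ip_0\sigma_3}$, and \eqref{TC} gives $SY=\sin p_0$. The zeros of $Y$ are therefore roots of $D$ modulo $2\pi$. A nonreal root $q=\alpha+i\mu$ satisfies
\be
V=2\,\frac{\sinh\mu}{\mu}\sin\alpha,\qquad \Omega=2\cosh\mu\cos\alpha+V\alpha .
\label{roots}
\ee
It is simple, since $D'(q)=0$ would give $V=2\cosh\mu\sin\alpha$ and hence $\tanh\mu=\mu$. Consequently $g=2N$ and, up to a constant,
\[
Y=\prod_{j=1}^N\sin\frac{k-q_j}2\,\sin\frac{k-\bar q_j}2,
\]
where the $q_j$ are distinct roots of $D$ in the upper half-plane.

The decay is in fact exponential. The matrix $W_n(q_j)$ is nilpotent, so it equals $\psi_n\psi_n^T\epsilon$, where $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\psi_{n+1}=L_n(q_j)\psi_n$. Since $W_n(q_j)\to0$, we have $\psi_n\to0$. The limit of $L_n(q_j)$ has no eigenvalues on the unit circle, so $\psi_n$ decays exponentially by the Poincar\'e-Perron theorem. The entry $B\in\mathcal P_{2N-1}$ of $W_n$ is determined linearly by its values at the $2N$ points $q_j$, $\bar q_j$. By \eqref{Ub}, $U_n$ decays exponentially too.

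We may now use the scattering theory for summable potentials \cite{AL,APT}. It provides Jost solutions, holomorphic for $\im k>0$, with
\[
\psi_n^+\sim e^{i(kn/2+t\cos k)}\binom10\quad(n\to+\infty),\qquad
\psi_n^-\sim e^{-i(kn/2+t\cos k)}\binom01\quad(n\to-\infty).
\]
The eigenvalues are the zeros of $\Delta=\det(\psi^+,\psi^-)$. The reflectionless solutions with prescribed simple eigenvalues $q_1,\dots,q_N$, distinct modulo $2\pi$, are the $N$-solitons. They are parametrised bijectively by the nonzero constants $\gamma_j$ in $\psi^-(q_j)=\gamma_j\psi^+(q_j)$.

In our case $W_n\psi_n^\pm=\pm Y\psi_n^\pm$, as both sides are solutions with the same asymptotics. For real $k$, letting $n\to-\infty$ shows that the second component of $\psi_n^+$ tends to zero, so there is no reflection. Furthermore,
\[
\Delta\,W=-Y\,(\psi^+\psi^{-T}+\psi^-\psi^{+T})\,\epsilon ,
\]
and neither $W$ nor the bracket ever vanishes. Hence $\Delta$ and $Y$ have the same zeros in the upper half-plane, with the same multiplicities. The wave is an $N$-soliton.

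Conversely, let $U$ be an $N$-soliton whose eigenvalues are roots of $D$. The Jost solutions of $\tilde U$ are $e^{\mp ip_0}\Theta\psi_{n+1}^\pm(t+T)$. So $\tilde U$ is reflectionless, has the same eigenvalues, and has the constants $e^{2ip_0(q_j)}\gamma_j=\gamma_j$. Therefore $\tilde U=U$, and we have proved the following.

\medskip
\emph{The nonzero travelling waves of the focusing lattice with $f(\pm\infty)=0$ are exactly the $N$-solitons, $N\ge1$, whose eigenvalues are distinct solutions $\alpha+i\mu$, $\mu>0$, of \eqref{roots}.}
\medskip

By Hadamard's factorisation theorem $D$ has infinitely many roots, and only finitely many are real. So every $N$ occurs for every $V\ne0$ and $\Omega$. In particular, the velocity puts no bound on the order in the focusing lattice.

\subsection{Dark solitons}

In the defocusing lattice a dark soliton corresponds to a discrete eigenvalue of the Lax operator \cite{ABP}. In our notation this is an isolated real pole of $\Pi=W/Y$, that is, a point band. A point band has $\nu_j=0$, so section \ref{Bound} allows at most two of them, whatever the background.

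Two do occur. Take $0<\tanh^2\mu<A<1$, and put
\[
\zeta=\frac k2-\frac\pi4,\qquad r=\sin^2\zeta-A,\qquad
R=r\,\big[\cos^2\zeta-(1-A)\cosh^2\mu\big]^2 .
\]
The bracket vanishes at two points inside the cut $r\le0$ centred at $k=\pi/2$. Thus $R$ has three gaps and two point bands per period, and by section \ref{Adm} it is a spectral polynomial. Choose
\[
V=(1-A)\frac{\sinh2\mu}{\mu},\qquad\Omega=\frac{\pi V}2,\qquad
p=\theta-\frac2V\sqrt r\,\cos\zeta .
\]
Here $\sqrt r\sim\sin\zeta$ at $i\infty$, and $\theta$ is the branch of
\[
\theta=-i\ln\frac{\cos\zeta+i\sqrt r}{\sqrt{1-A}}
\]
that is imaginary on this cut.

We have $p_0=\zeta-V^{-1}\sin2\zeta$. The difference $p-p_0$ is holomorphic at $z=0$ and imaginary on the line $\re\zeta=0$, so \eqref{p} holds. The ratio $p/\sqrt r$ is holomorphic near the cut. At both point bands $\sqrt r=i\sqrt{1-A}\sinh\mu$ and $\theta=i\mu$ (taking $\mu>0$), so $p=0$ by the choice of $V$. Hence $p/Y$ is holomorphic near the cut, and (P) follows as in section \ref{Disp}.

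\medskip
\emph{A regular travelling wave of the defocusing lattice carries at most two dark solitons (point bands), and this number is attained.}
\medskip

The example is a lattice counterpart of the double-valley dark solitons of the Hirota equation \cite{ZQLZ}.

\section{Concluding Remarks}
\label{Concl}

We have reduced the advance-delay equation \eqref{AD} to the dispersion relations \eqref{NDR} and a finite system of ordinary differential equations. The swinging waves lie in the lowest two orders of the resulting classification. In the defocusing lattice the velocity limits the order: no wave, however large its amplitude, has an order exceeding the greatest number of linear waves that can share that velocity and a common $\Omega$.

Two extensions are immediate. First, multiplication by $e^{-i\alpha n}$ preserves the form \eqref{TW}. The classification therefore carries over to the discrete Hirota and complex modified KdV equations considered in Ref \cite{BS}. Second, sections \ref{Transp} and \ref{PellS} apply to travelling breathers, $U_{n+N}(t+T)=e^{i\gamma}U_n(t)$ with $T\ne0$, on setting $p_0=T\cos k+(Nk-\gamma)/2$. Regular breathers thus have finite order as well.

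We have not treated waves with $V=0$, or the defocusing regime $|U_n|>1$. The stability of the multiphase waves and their persistence in nonintegrable lattices are also left open.

\appendix

\section{Diagonal form of the Lax pair}
\label{AppA}

Let $\|U\|=\sup|U_n(t)|$. For $|z|$ below a bound depending only on $\|U\|$, each recurrence in \eqref{xy} defines a contraction of the ball of radius $\|U\|+1$ in $\ell^\infty(\mathbb Z)$. Its unique fixed point is holomorphic in $z$. By \eqref{AL}, $\dot U_n$ and $\ddot U_n$ are uniformly bounded. So $U$, and with it the fixed point, is a $C^1$ function of $t$ with values in $\ell^\infty$.

The recurrences \eqref{xy} give $L_nH_n=H_{n+1}\Lambda_n$ with
\[
\Lambda_n=\diag\left(\frac{\lambda d_n}{1-zU_ny_{n+1}},\ \frac{1-\sigma z\bar U_nx_n}{\lambda d_n}\right).
\]
The matrix $K_n=H_n^{-1}(M_nH_n-\dot H_n)$ is bounded in $n$ for fixed $k$, and satisfies $\dot\Lambda_n=K_{n+1}\Lambda_n-\Lambda_nK_n$. Its off-diagonal entries therefore obey
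\[
(K_{n+1})_{12}=\varepsilon_n(K_n)_{12},\qquad (K_n)_{21}=\varepsilon_n(K_{n+1})_{21},
\]
where $\varepsilon_n=zd_n^2(1+O(z))$. For small $z$ we have $|\varepsilon_n|\le\frac12$ for all $n$, and the only bounded solutions are zero. The diagonal entries of $M_nH_n-\dot H_n=H_nK_n$ now give
\[
(K_n)_{11}=iA_n+i(zU_n-U_{n-1})y_n,\qquad
(K_n)_{22}=-iA_n+i\sigma(\bar U_n-z\bar U_{n-1})x_n .
\]
Inserting $x_n=U_{n-1}+O(z)$ and $y_n=\sigma\bar U_n+O(z)$ yields \eqref{diag}.

\section{Bands and gaps}
\label{AppB}

Let $\sigma=-1$, and let $W$ be the minimal matrix of a solution of order $g\ge1$. For $|z|<1$ both maps in \eqref{xy} send the unit disc into itself. Their iterates, started from zero, are holomorphic in $z$, bounded by $1$, and convergent for small $z$. By Vitali's theorem, $x_n$ and $y_n$ extend to $|z|<1$ with modulus at most $1$.

Thus $\Pi$ is holomorphic for $\im k>0$, and $\re\Pi_{11}>0$. The relation $W=Y\Pi$ extends to this half-plane with $Y=F/\Pi_{11}$. Since $W$ has no zeros, neither $Y$ nor $F$ vanishes there. So all zeros of $F$ and $R$ are real. At a zero of $F$ we have $R=-|B|^2<0$.

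Consider the boundary value of $\arg(F/Y)=\arg\Pi_{11}$, which lies in $[-\frac\pi2,\frac\pi2]$. It equals $0$ where $R>0$ and $\pm\frac\pi2$ where $R<0$. As $k$ increases, it drops by $l\pi$ at a zero of $F$ of multiplicity $l$, rises by $l\pi/2$ at a zero of $R$ of multiplicity $l$, and is constant in between.

Each gap begins and ends with a rise. The argument therefore equals $\frac\pi2$ just after the left end of the gap and $-\frac\pi2$ just before the right end. So each gap contains exactly one zero of $F$, and that zero is simple. As $F$ has $g$ zeros per period, there are $g$ gaps and $g$ bands, and the sign of $F$ alternates on the bands.

\section{Reconstruction of the solution}
\label{AppC}

Let $W\in\mathcal W_g$ be admissible, and put $U=b_+/(2a)$.

We first check that $|U|<1$ when $\sigma=-1$. Otherwise $w=-1/U$ has $|w|\le1$, and the extreme coefficients cancel in
\[
P=F+\tfrac12\big(w\lambda B+\bar w\lambda^{-1}B^*\big),
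\]
so that $P\in\mathcal P_{g-2}$. Choose points $k_1<\dots<k_g$ in consecutive bands, with $R(k_1)>0$. The function $P/\prod_l\sin\frac{k-k_l}2$ is periodic and vanishes at $\pm i\infty$, so its residues sum to zero:
\[
\sum_{j=1}^g\frac{P(k_j)}{\prod_{l\ne j}\sin\frac{k_j-k_l}2}=0 .
\]
On a band $|B|\le|F|$ and $F\ne0$. Hence $P(k_j)F(k_j)\ge0$, with strict inequality for $j=1$. Both $F(k_j)$ and the denominators alternate in sign, so the sum cannot vanish. This contradiction shows that $|U|<1$.

For either sign of $\sigma$, let $L$ be the Lax matrix with potential $U$, and let $d^2=1+\sigma|U|^2$. The entries of $W_1=LWL^{-1}$ are given by
\begin{align*}
d^2F_1&=(1-\sigma|U|^2)F+\sigma\big(\lambda\bar UB+\lambda^{-1}UB^*\big),\\
d^2B_1&=\lambda^2B-2\lambda UF-\sigma U^2B^* .
\end{align*}
The term $\lambda^{g+1}$ in $B_1$ cancels by the choice of $U$. The leading coefficient of $F_1$ is $a$, and the lowest coefficient of $B_1$ is $-2\bar aU$. For $\sigma=-1$, the first formula shows that $F_1$ has the sign of $F$ on each band, since $2|U|<1+|U|^2$. So $W_1$ is again admissible, and the step can be repeated.

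The identity $L(k;U)^{-1}=L(-k;-U)$ shows that the same step, applied to $W(-k)$, produces $W_{-1}(-k)$ with $U_{-1}=-b_-/(2\bar a)$. We obtain admissible matrices $W_n$, $n\in\mathbb Z$, satisfying \eqref{Ub} and \eqref{WL}. The sequence $U_n$ is bounded: by $1$ if $\sigma=-1$, and by
\be
|U_n|\le\frac1{2|a|}\max_{k\in\mathbb R}\sqrt{R(k)}
\label{apriori}
\ee
if $\sigma=1$, because then $|B|^2\le R$ on the real axis.

With these initial values, equation \eqref{AL} has a unique local solution in $\ell^\infty$. The identity $\partial_td_n^2=-2\sigma d_n^2(J_{n+1}-J_n)$ keeps $d_n^2$ positive, so $|U_n|<1$ persists in the defocusing case. Section \ref{Order} applies on each compact interval of existence and shows that $a$ and $R$ are conserved. So \eqref{apriori} persists in the focusing case. The solution is therefore global and regular, and $W$ is its minimal matrix. It is unique, since \eqref{Ub} and \eqref{WL} determine the initial values.

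\end{document}
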